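# Sharp concentration of simple random tensors under minimal moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sanz-Alonso proved a dimension-free bound for the empirical mean of simple tensors of order $p$ with sub-Gaussian factors. We replace the sub-Gaussian hypothesis by $2p$ moments, or by any $q>2p-2$ moments when the factors are bounded. Both exponents are optimal. We also replace their logarithmic term by the norm of the largest summand. The resulting bound is two-sided for independent factors with $L_{2p}$–$L_2$ moment equivalence, and for log-concave factors with arbitrary dependence. The results are new even for $p=2$: they settle the fourth-moment case of the non-asymptotic Bai–Yin theorem, and give the rate $\sqrt{d/N}$ for vectors of norm $O(\sqrt d)$ with $2+\varepsilon$ moments.

## 1. Introduction and results

Let $p\ge2$ and let $X^{(k)}$, $1\le k\le p$, be random vectors in separable real Hilbert spaces $H_k$, with an arbitrary joint law. Take $N$ independent copies $(X_i^{(1)},\dots,X_i^{(p)})$ of this tuple and set
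$$
W_i=X_i^{(1)}\otimes\cdots\otimes X_i^{(p)},\qquad
\Delta_N=\Big\|\frac1N\sum_{i=1}^N(W_i-\mathbb EW_i)\Big\|,\qquad
M_N=\max_{i\le N}\prod_{k=1}^p\|X_i^{(k)}\|.
$$
Tensors carry the injective norm $\|T\|=\sup_{\|v_k\|\le1}|T(v_1,\dots,v_p)|$. When the $X^{(k)}$ are centered with nonzero trace-class covariances $\Sigma_k$, we write
$$
r_k=\operatorname{tr}\Sigma_k/\|\Sigma_k\|,\qquad \Pi=\prod_k\|\Sigma_k\|^{1/2}.
$$

### 1.1. Previous results

**Light tails.** For centered sub-Gaussian factors, Chen and Sanz-Alonso [8, Theorem 2.1] proved that, for $m\ge1$,
$$
\|\Delta_N\|_{L_m}\lesssim\Pi\left(\sqrt{\frac{\sum_kr_k}{N}}+\frac1N\prod_k(r_k+\log N)^{1/2}\right).\tag{1.1}
$$
This extends results for covariance operators [14] and symmetric tensors [21, 4, 1]. They showed that (1.1) is sharp for independent Gaussian factors and, when $p=2$, for correlated Gaussian factors [9]. They also treated log-concave factors that are isotropic and unconditional [8, Remark 2.2].

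**Heavy tails, $p=2$.** Let $X^{(1)}=X^{(2)}$ be isotropic in $\mathbb R^d$, with marginals bounded in $L_q$, and let $N\ge2d$. Tikhomirov [18] proved that, with high probability,
$$
\Delta_N\lesssim\frac{M_N}N+
\begin{cases}
\sqrt{d/N},&q>4,\\
(d/N)^{1-2/q}\log^4(N/d),&2<q\le4.
\end{cases}\tag{1.2}
$$
Dimension-free versions for $q>4$ are due to Abdalla and Zhivotovskiy [2] and to Jirak, Minsker, Shen and Wahl [13]. The remark following Theorem 2 of [2] records the case $q=4$ as an open problem, even for isotropic vectors; see also [20].

**Heavy tails, $p\ge3$.** For vectors of norm $O(\sqrt d)$ in $\mathbb R^d$, the $p$-th moments of all marginals can be approximated from $O(d^{p/2}\log d)$ samples under $p$ moments [11], and from $O(d^{p/2})$ samples under $4p$ moments [19]. Oliveira, Rico and Thompson [17] obtain dimension-free rates under $2p$ moments for a trimmed estimator. I know of no analogue of (1.1) for the empirical mean under finitely many moments.

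### 1.2. New results

**Theorem 1.** *Let $\sigma_1,\dots,\sigma_p,r>0$ and suppose that $\|\langle X^{(k)},v\rangle\|_{L_q}\le\sigma_k\|v\|$ for all $k$ and $v\in H_k$. Assume one of the following:*

* *(a) $q=2p$ and $(\mathbb E\|X^{(k)}\|^{2p})^{1/(2p)}\le\sigma_k\sqrt r$ for all $k$;*
* *(b) $q>2p-2$ and $\|X^{(k)}\|\le\sigma_k\sqrt r$ almost surely for all $k$.*

*Then for all $N\ge1$ and $m\ge1$,*
$$
\|\Delta_N\|_{L_m}\le C_{p,q,m}\left(\sigma_1\cdots\sigma_p\sqrt{\frac rN}+\frac{\|M_N\|_{L_m}}N\right).
$$
*Part (a) is false if $2p$ is replaced by any smaller exponent. Part (b) is false for $q=2p-2$.*

**Corollary 2.** *Suppose that the factors are centered and that*
$$
\|\langle X^{(k)},v\rangle\|_{L_{2p}}\le\kappa\|\langle X^{(k)},v\rangle\|_{L_2}\qquad\text{for all }k,v.\tag{1.3}
$$
*Then*
$$
\|\Delta_N\|_{L_m}\le C_{p,m}\left(\kappa^p\,\Pi\sqrt{\frac{\sum_kr_k}N}+\frac{\|M_N\|_{L_m}}N\right).\tag{1.4}
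$$
*For sub-Gaussian factors this implies (1.1). For arbitrary centered log-concave factors it implies*
$$
\|\Delta_N\|_{L_m}\le C_{p,m}\,\Pi\left(\sqrt{\frac{\sum_kr_k}N}+\frac1N\prod_k(\sqrt{r_k}+\log N)\right).\tag{1.5}
$$

Thus isotropy and unconditionality can be dropped from the log-concave result of [8].

The bound (1.4) is strictly stronger than (1.1) even for sub-Gaussian vectors. Take $p=3$ and factors uniform on $\{\pm1\}^d$, $\{\pm1\}^d$ and $\{\pm1\}$, with $d\asymp N/(\log N)^{1/4}$. The right side of (1.1) tends to infinity, while that of (1.4) tends to zero.

For $p=2$, apply Theorem 1(a) to $X\mathbf 1\{\|X\|\le(N\|\Sigma\|\operatorname{tr}\Sigma)^{1/4}\}$, where $X$ has covariance $\Sigma$ and satisfies (1.3). The expected error is at most $C\kappa^2\sqrt{\|\Sigma\|\operatorname{tr}\Sigma/N}$. This is the fourth-moment statement left open in [2].

**Corollary 3.** *Let $q>p$. If $\|X^{(k)}\|\le\sqrt r$ almost surely and $\|\langle X^{(k)},v\rangle\|_{L_q}\le\|v\|$ for all $k,v$, then*
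$$
\|\Delta_N\|_{L_m}\le C_{p,q,m}\left(\sqrt{r^{p/2}/N}+r^{p/2}/N\right).
$$

So $p+\varepsilon$ moments suffice to estimate the moment tensor from $O(r^{p/2})$ samples. For $p=2$ and vectors of norm $O(\sqrt d)$, the second line of (1.2) improves to $\sqrt{d/N}$ for every $q>2$.

**Theorem 4.** *Let the factors be centered. Suppose that either (i) they are independent and satisfy (1.3), or (ii) each is log-concave, the joint law being arbitrary. Then*
$$
\|\Delta_N\|_{L_m}\asymp\Pi\sqrt{\frac{\sum_kr_k}N}+\frac{\|M_N\|_{L_m}}N,
$$
*with constants depending only on $p,m$ and, in case (i), $\kappa$. If the factors are jointly Gaussian, with any correlations, then (1.1) is two-sided for every $p$.*

All the upper bounds follow from one weighted inequality, in which the summands need not be identically distributed.

**Theorem 5.** *Let $q>2p-2$ and $r>0$. Let $(\omega_i,Z_i^{(1)},\dots,Z_i^{(p)})$, $i\le N$, be independent tuples with $\omega_i>0$ and*
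$$
\|Z_i^{(k)}\|\le\sqrt r,\qquad\sum_i\mathbb E\omega_i\le1,\qquad\sum_i\mathbb E\,\omega_i|\langle Z_i^{(k)},v\rangle|^q\le\|v\|^q\tag{1.6}
$$
*for all $k$ and $v\in H_k$. Put $V_i=\sqrt{\omega_i}\,Z_i^{(1)}\otimes\cdots\otimes Z_i^{(p)}$ and $M=\max_i\|V_i\|$. Then for $m\ge1$,*
$$
\Big(\mathbb E\Big\|\sum_i(V_i-\mathbb EV_i)\Big\|^m\Big)^{1/m}\le C_{p,q,m}\big(\sqrt r+\|M\|_{L_m}\big).
$$

### 1.3. Method

Following Bourgain [5], we treat large and moderate marginals separately. There are two new ingredients.

The first is a weighted decomposition of the marginals that retains the individual norms of the sample points (Section 2). Its proof uses Tikhomirov's coloring idea [18], Maurey-type sparsification as in [20, 18], and a maximal-function argument of Christ–Kiselev type [10].

The second is a multiscale version of the Gaussian smoothing method of Catoni and Giulini [7] and Zhivotovskiy [21], in which the smoothing variance grows with the truncation level (Section 3). This is what lowers the exponent from $2p$ to $2p-2$.

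## 2. A decomposition of the marginals

**Proposition 6.** *Let $2\le s<q<\infty$ and $0<\delta<1$. Let $(\omega_i,Z_i)$, $i\le N$, be independent, with $\omega_i>0$ and $Z_i$ in a Euclidean space $H$. Assume that*
$$
\sum_i\mathbb E\omega_i\le1,\qquad\sum_i\mathbb E\,\omega_i|\langle Z_i,v\rangle|^q\le\|v\|^q\quad(v\in H).
$$
*With probability at least $1-\delta$, for every $v$ with $\|v\|\le1$ there are $b,c\in\mathbb R^N$ such that*
$$
\langle Z_i,v\rangle=b_i+\|Z_i\|c_i\quad(i\le N),\qquad
\sum_i\omega_i(1+|b_i|^s)+\sum_ic_i^2\le C_{q,s,\delta}.
$$

In this section constants depend only on $q,s,\delta$, and $q',s'$ are the conjugate exponents. The $\ell$-th largest member of a family with fewer than $\ell$ members is taken to be zero.

### Step 0. Dual form and notation

Put $Y_i=\omega_i^{1/q}Z_i$ and $[y]=\big(\sum_i\omega_i|\omega_i^{-1/q'}y_i|^{s'}\big)^{1/s'}$. We will show that, with probability at least $1-\delta$, we have $\sum_i\omega_i\le3/\delta$ and
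$$
\Big\|\sum_iy_iY_i\Big\|\le C\Big([y]+\Big(\sum_iy_i^2\|Y_i\|^2\Big)^{1/2}\Big)\qquad\text{for all }y\in\mathbb R^N.\tag{2.1}
$$
This suffices. The expression in parentheses is the support function of the compact convex set
$$
\mathcal K=\Big\{(\omega_i^{1/q}b_i+\|Y_i\|c_i)_i:\ \sum_i\omega_i|b_i|^s\le1,\ \sum_ic_i^2\le1\Big\}.
$$
So (2.1) gives $(\langle Y_i,v\rangle)_i\in C\mathcal K$ for $\|v\|\le1$, and we divide the $i$-th coordinate by $\omega_i^{1/q}$.

Fix $\theta>0$ such that
$$
1/q+\theta<1/2,\qquad q'(1+4\theta)\le s'.\tag{2.2}
$$

*Rearrangements.* Let $\nu=\sum_i\operatorname{Law}(Y_i)$. For a function $\psi$ on $H$, define
$$
\psi^\#(\ell)=\inf\{t\ge0:\nu(|\psi|>t)\le\ell\}.
$$
Identify $w\in H$ with $\langle\cdot,w\rangle$, so that $\|w\|_{L_q(\nu)}\le\|w\|$. We use the standard facts $\nu(|\psi|>\psi^\#(\ell))\le\ell$ and
$$
\sum_{\ell\ge1}\psi^\#(\ell)^q\le\|\psi\|_{L_q(\nu)}^q,\qquad
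(w+\tilde w)^\#(2\ell)\le w^\#(\ell)+\ell^{-1/q}\|\tilde w\|.\tag{2.3}
$$

*Costs of indices.* Define
$$
R(t)=\sum_j\mathbb E\min(1,\omega_j^2/t^2),\qquad\rho_{i,\ell}=1+R(\omega_i)/\ell.
$$
The number $R(\omega_i)$ is a population version of the rank of $\omega_i$ among the weights. It depends only on the $i$-th observation. The function $R$ is nonincreasing, and
$$
\int_0^\infty R(t)\,dt\le2,\qquad R(u)\le\max(1,t/u)^2R(t)\quad(t,u>0).\tag{2.4}
$$
Since $\sum_i\mathbb P(\omega_i\ge t)\le R(t)$, we have $\sum_i\mathbb P(R(\omega_i)\le x)\le x$ for all $x>0$. Therefore
$$
\sum_i\mathbb E\rho_{i,\ell}^{-2}\le\int_0^\infty\frac{2x}{\ell}(1+x/\ell)^{-3}dx=\ell.\tag{2.5}
$$
Let $u_i=Y_i/\|Y_i\|$, with $u_i=0$ if $Y_i=0$. For $x\in\mathbb R^N$ put
$$
w(x)=\sum_ix_iu_i,\qquad S_\ell(x)=\sum_i|x_i|\rho_{i,\ell}^\theta.
$$

### Step 1. The good event

We claim that, for large enough integers $D,L$ depending only on $q,s,\delta$, each of the following holds with probability at least $1-\delta/3$.

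* **(E1)** For every $i$ and every integer $\ell\ge D$, the $\ell$-th largest of the numbers $|\langle u_i,Y_j\rangle|$, $j\ne i$, is at most $3\ell^{-1/q}\rho_{i,\ell}^{\theta/2}$.
* **(E2)** For every integer $\ell\ge1$ and every $z\in\mathbb Z^N$ with $S_\ell(z)\le\ell$, at most $L\ell$ indices $j$ satisfy $z_j\ne0$ or $|\langle w(z),Y_j\rangle|>w(z)^\#(2\ell)$.
* **(E3)** $\sum_i\omega_i\le3/\delta$.

For (E1), condition on the $i$-th observation. The number of $j\ne i$ exceeding the threshold is a sum of independent indicators with mean
$$
\mu\le3^{-q}\ell\rho_{i,\ell}^{-q\theta/2}\le\ell\rho_{i,\ell}^{-\theta}/9.
$$
It is at least $\ell$ with probability at most $(e\mu/\ell)^\ell\le2^{-\ell}\rho_{i,\ell}^{-2}$, provided $D\ge2/\theta$. By (2.5), the failure probability is at most $\sum_{\ell\ge D}\ell2^{-\ell}$, which is small for large $D$.

For (E2), put $\lambda=2/\theta\ge4$. For $\rho\ge1$ we have $\rho^\theta\ge1+\theta\log\rho$. Hence $e^{-\lambda\rho^\theta}\le e^{-4}\rho^{-2}$ and $\sum_{n\in\mathbb Z}e^{-\lambda|n|\rho^\theta}\le1+\rho^{-2}$. Independence and (2.5) give
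$$
\sum_{z\in\mathbb Z^N}\mathbb P(S_\ell(z)\le\ell)\le e^{\lambda\ell}\prod_i(1+\mathbb E\rho_{i,\ell}^{-2})\le e^{(\lambda+1)\ell}.
$$
Fix $z$ and condition on the observations indexed by its support. They determine $S_\ell(z)$ and $w(z)$. If $S_\ell(z)\le\ell$, the support has at most $\ell$ elements. The number of $j$ outside the support with $|\langle w(z),Y_j\rangle|>w(z)^\#(2\ell)$ is a sum of independent indicators with mean at most $2\ell$. It exceeds $(L-1)\ell$ with probability at most
$$
e^{2(e-1)\ell-(L-1)\ell}\le e^{(5-L)\ell}.
$$
Thus (E2) fails with probability at most $\sum_{\ell\ge1}e^{(\lambda+6-L)\ell}$, which is small for large $L$.

Finally, (E3) is Markov's inequality. **The rest of the proof is deterministic**, on the intersection of these three events.

### Step 2. Coloring

Join each $i$ to the $D$ indices $j\ne i$ with the largest values of $|\langle u_i,Y_j\rangle|$, or to all other indices if $N\le D$. Any $n$ vertices span at most $Dn$ edges. So every induced subgraph has a vertex of degree at most $2D$, and the graph has a proper coloring with $2D+1$ colors.

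By the triangle inequality, it suffices to prove (2.1) for $y$ supported on one color class $I$. From now on all coefficient vectors are supported on $I$.

Let $i\in I$ and $n\ge1$. The $n$-th largest of $|\langle u_i,Y_j\rangle|$ over $j\in I\setminus\{i\}$ is at most the $(n+D)$-th largest over all $j\neq i$. By (E1), it is at most $3n^{-1/q}\rho_{i,n}^{\theta/2}$. Since $\rho_{i,n}\le\max(1,\ell/n)\rho_{i,\ell}$, summing and using (2.2) gives
$$
\sum_{j\in J\setminus\{i\}}\langle u_i,Y_j\rangle^2\le C\ell^{1-2/q}\rho_{i,\ell}^\theta
\qquad(i\in I,\ J\subset I,\ |J|\le2L\ell).\tag{2.6}
$$

### Step 3. Sparsification

For $j\in I$ put $g_j(x)=\sum_{i\ne j}x_i\langle u_i,Y_j\rangle$. Let $g_n^*(x)$ be the $n$-th largest of the numbers $|g_j(x)|$, $j\in I$. We claim that
$$
g^*_{2L\ell}(x)\le w(x)^\#(\ell)+C\ell^{-1/2-1/q}S_\ell(x)\qquad(\ell\ge1).\tag{2.7}
$$

We may assume that $x\ne0$ and $2L\ell\le|I|$. Let $J\subset I$ index the $2L\ell$ largest $|g_j(x)|$. Put $S=S_\ell(x)$ and $\eta=4S/\ell$.

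Round each $x_i/\eta$ independently to an adjacent integer $z_i$, preserving its mean, and set $\tilde x=\eta z$. With expectations taken over the rounding only, $\mathbb E|z_i|=|x_i|/\eta$ and $\operatorname{Var}\tilde x_i\le\eta|x_i|$. Hence
$$
\mathbb ES_\ell(z)=\ell/4,\qquad\mathbb E\|w(\tilde x-x)\|^2\le\eta S=4S^2/\ell,
$$
and, by (2.6),
$$
\mathbb E\sum_{j\in J}g_j(\tilde x-x)^2\le\eta\sum_i|x_i|\sum_{j\in J\setminus\{i\}}\langle u_i,Y_j\rangle^2\le C\ell^{-2/q}S^2.
$$
By Markov's inequality, there is a rounding for which all three quantities are at most four times these bounds.

By (E2), at least $L\ell$ indices $j\in J$ satisfy both $\tilde x_j=0$ and $|\langle w(\tilde x),Y_j\rangle|\le w(\tilde x)^\#(2\ell)$. One of them also satisfies $|g_j(\tilde x-x)|\le C\ell^{-1/2-1/q}S$. For this index, (2.3) gives
$$
|g_j(\tilde x)|=|\langle w(\tilde x),Y_j\rangle|\le w(x)^\#(\ell)+4\ell^{-1/2-1/q}S.
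$$
As $|g_j(x)|\ge g^*_{2L\ell}(x)$, this proves (2.7).

Step 2 also gives $g_1^*(x)\le3S_1(x)$. Moreover,
$$
\sum_{t\le n}g_t^*(x)\le2L\Big(g_1^*(x)+\sum_{\ell\le n}g^*_{2L\ell}(x)\Big),
$$
and $S_\ell(x)\le(n/\ell)^\theta S_n(x)$ for $\ell\le n$. Since $1/2+1/q+\theta<1$, we conclude that
$$
\sum_{j\in J}|g_j(x)|\le C\Big(\sum_{\ell\le n}w(x)^\#(\ell)+n^{1/2-1/q}S_n(x)\Big)\qquad(J\subset I,\ |J|\le n).\tag{2.8}
$$

### Step 4. Splitting the coefficients into blocks

Let $\Lambda$ be the maximum of $\|\sum_iy_iY_i\|$ over the compact set of $y$ supported on $I$ with $[y]\le1$ and $\sum_iy_i^2\|Y_i\|^2\le1$. We must show that $\Lambda\le C$.

Fix a maximizer $y$ and put
$$
x_i=y_i\|Y_i\|,\qquad t_i=|y_i|^{q'},\qquad F_i=\max(1,t_i/\omega_i),\qquad
K(t)=R(t)+\sum_{i:\,t_i\ge t}F_i^{4\theta}.
$$
The function $K$ is nonincreasing. By (2.2), (2.4) and (E3),
$$
\int_0^\infty K(t)\,dt\le2+\sum_i\omega_iF_i^{1+4\theta}\le2+\sum_i\omega_i+[y]^{s'}\le C.
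$$
As $K(t_i)\ge1$ whenever $y_i\ne0$, the sets
$$
B_a=\{i:y_i\ne0,\ 2^{a-1}<K(t_i)\le2^a\},\qquad a=0,1,\dots,
$$
partition the support of $y$. Let $\mu_a=\max_{i\in B_a}|y_i|$, with $\mu_a=0$ for an empty block. Then
$$
|B_a|\le2^a,\qquad\sum_{i\in B_a}\rho_{i,2^a}^{2\theta}\le2^{a+1},\qquad\sum_a2^a\mu_a^{q'}\le C.\tag{2.9}
$$

To see this, evaluate $K$ at $\min_{i\in B_a}t_i$ to get $\sum_{i\in B_a}F_i^{4\theta}\le2^a$. This gives the first bound. For $i\in B_a$, (2.4) gives $R(\omega_i)\le F_i^2R(t_i)\le F_i^22^a$. So $\rho_{i,2^a}\le2F_i^2$, and the second bound follows. Finally, $t\le\mu_a^{q'}$ implies $2^a<2K(t)$. Hence $\sum_a2^a\mathbf 1\{t\le\mu_a^{q'}\}\le4K(t)$, and integration in $t$ gives the third bound.

Let $x^a$ be the restriction of $x$ to $B_0\cup\dots\cup B_a$, with $x^{-1}=0$. Put
$$
w_a=w(x^a),\qquad\Phi=\max_a|\langle\cdot,w_a\rangle|.
$$
Expanding the square and using the symmetry of the Gram matrix,
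$$
\Lambda^2=\sum_ix_i^2+\sum_{a\ge0}\sum_{j\in B_a}y_j\big(g_j(x^a)+g_j(x^{a-1})\big).
$$
Apply (2.8) with $J=B_a$ and $n=2^a$, followed by Hölder's inequality and (2.9). We get
$$
\Lambda^2\le1+C\sum_a2^{a/q'}\mu_a(\alpha_a+\beta_a)\le1+C(\|\alpha\|_q+\|\beta\|_q),\tag{2.10}
$$
where
$$
\alpha_a=2^{-a/q'}\sum_{\ell\le2^a}\Phi^\#(\ell),\qquad\beta_a=2^{-a/2}S_{2^a}(x^a).
$$

### Step 5. Summing over the blocks

Since $\rho_{i,\ell}$ decreases in $\ell$, Cauchy–Schwarz and (2.9) give
$$
\beta_a\le\sqrt2\sum_{e\le a}2^{(e-a)/2}\|x\mathbf 1_{B_e}\|_2.
$$
By Young's convolution inequality, $\|\beta\|_q\le\|\beta\|_2\le C\|x\|_2\le C$.

The averages of $\Phi^\#$ are nonincreasing. So Hardy's inequality and (2.3) give
$$
\|\alpha\|_q^q=\sum_a2^a\Big(2^{-a}\sum_{\ell\le2^a}\Phi^\#(\ell)\Big)^q
\le2\sum_{n\ge1}\Big(\frac1n\sum_{\ell\le n}\Phi^\#(\ell)\Big)^q\le C\|\Phi\|_{L_q(\nu)}^q.
$$

To bound $\Phi$, put $\pi_{-1}=0$ and
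$$
\pi_a=\sum_{i\in B_0\cup\dots\cup B_a}\big(x_i^2+\omega_i|\omega_i^{-1/q'}y_i|^{s'}\big)\in[0,2].
$$
The definition of $\Lambda$, together with $[y]\le1$ and $1/s'\ge1/2$, gives
$$
\|w_a\|\le\Lambda,\qquad\|w_a-w_e\|\le\Lambda|\pi_a-\pi_e|^{1/2}.
$$
So the finite set $T=\{w_a:a\ge-1\}$ has $\Lambda2^{-n}$-nets $T_n\subset T$ with $|T_n|\le2\cdot4^n$ and $T_0=\{0\}$. For large $n$ we have $T_n=T$.

Link each point of $T_{n+1}$ to a nearest point of $T_n$. Each point of $T$ is then a sum of links, one from each level. Bounding the maximum over the links at each level by their $\ell_q$-sum, we obtain
$$
\|\Phi\|_{L_q(\nu)}\le\sum_{n\ge0}(2\cdot4^{n+1})^{1/q}\Lambda2^{-n}\le C\Lambda,
$$
because $q>2$. Now (2.10) gives $\Lambda^2\le C(1+\Lambda)$, so $\Lambda\le C$. This proves (2.1) and Proposition 6. $\square$

## 3. Proof of Theorem 5

Orthogonal projections preserve (1.6) and do not increase $M$. By monotone convergence we may therefore assume that the $H_k$ are finite-dimensional. By Jensen's inequality we may also decrease $q$. So assume that
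$$
q=2p-2+4\gamma,\qquad0<\gamma\le1/2,
$$
and put
$$
\alpha=p-2+3\gamma,\qquad s=p+\alpha.
$$
Then $0<\alpha\le p$ and $2p-2<s<q$. Let $\varepsilon_i$ be independent random signs, independent of the data.

Let $\mathbf H=\bigoplus_kH_k$, and let $\mathcal B$ be the product of the unit balls. For $z\in\mathbf H$ and $a\in\mathbb R^p$ write
$$
a_i(z)=(\langle Z_i^{(k)},z_k\rangle)_{k\le p},\qquad h(a)=\prod_ka_k,\qquad|a|=\max_k|a_k|.
$$
Thus
$$
\Big\|\sum_i\varepsilon_iV_i\Big\|=\sup_{v\in\mathcal B}\sum_i\varepsilon_i\sqrt{\omega_i}\,h(a_i(v)).
$$

### 3.1. The variational inequality

The following lemma is standard; compare [7, 21].

**Lemma 7.** *Let $\phi_i:\mathbf H\to[-1/\lambda,1/\lambda]$ be independent, jointly measurable random functions, independent of the signs. Let $\mu_v=N(v,\tau^2\mathrm{Id})$. Then*
$$
\mathbb E\sup_{v\in\mathcal B}\sum_i\varepsilon_i\int\phi_i\,d\mu_v
\le\frac p{2\lambda\tau^2}+\lambda\sup_{v\in\mathcal B}\sum_i\mathbb E\int\phi_i^2\,d\mu_v.
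$$

*Proof.* Put $F(z)=\sum_i(\lambda\varepsilon_i\phi_i(z)-\lambda^2\mathbb E\phi_i(z)^2)$. Since $\cosh t\le1+t^2$ for $|t|\le1$, we have $\mathbb Ee^{F(z)}\le1$. The Donsker–Varadhan inequality gives, for all $v$,
$$
\int F\,d\mu_v\le\frac{\|v\|^2}{2\tau^2}+\log\int e^F\,d\mu_0.
$$
The last term has nonpositive expectation by Jensen's inequality, and $\|v\|^2\le p$ on $\mathcal B$. $\square$

### 3.2. Truncation and smoothing

For $n\ge0$ let $\chi_n(t)=\max(-2^n,\min(t,2^n))$ and $h_n(a)=\prod_k\chi_n(a_k)$. Put $h_{-1}=0$. For $n\ge-1$ let $G_n$ be a centered Gaussian vector in $\mathbf H$, independent of the data, with covariance $r^{-1}4^{(1-\gamma)n}\mathrm{Id}$. Define
$$
f_{i,n}(v)=\mathbb E_Gh_n(a_i(v+G_n)).
$$
Given the data, the coordinates of $a_i(G_n)$ are independent centered Gaussians with standard deviations at most $2^{(1-\gamma)n}$. We need two facts.

First, the convolution of $\chi_n$ with a centered Gaussian law is odd and 1-Lipschitz. Hence
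$$
|f_{i,n}(v)|\le|h(a_i(v))|.\tag{3.1}
$$

Second, let $n\ge0$ and let $\zeta\in\mathbb R^p$ have independent centered Gaussian coordinates with standard deviations at most $2^{(1-\gamma)n}$. Then
$$
|\mathbb Eh_n(a+\zeta)-h(a)|\le C2^{-pn}\qquad\text{if }|a|\le2^{n-1}.\tag{3.2}
$$
Indeed, $\mathbb Eh(a+\zeta)=h(a)$ by multilinearity. If $h_n(a+\zeta)\neq h(a+\zeta)$, then $|\zeta|>2^{n-1}\ge|a|$. So the left side of (3.2) is at most
$$
\mathbb E(2|\zeta|)^p\mathbf 1\{|\zeta|>2^{n-1}\}\le C2^{pn}\exp(-c4^{\gamma n})\le C2^{-pn}.
$$

Let $n_i$ be the largest $n\ge0$ with $2^{\alpha n}\sqrt{r\omega_i}\le1$, and let $n_i=-1$ if there is none. In either case,
$$
1<2^{\alpha(n_i+1)}\sqrt{r\omega_i}.\tag{3.3}
$$
Telescoping up to level $n_i$ gives
$$
\Big\|\sum_i\varepsilon_iV_i\Big\|\le\sum_{n\ge0}\Gamma_n+\sup_{v\in\mathcal B}\sum_i|\mathcal R_i(v)|,\tag{3.4}
$$
where
$$
\Gamma_n=\sup_{v\in\mathcal B}\sum_i\varepsilon_i\mathbf 1\{n\le n_i\}\sqrt{\omega_i}\big(f_{i,n}(v)-f_{i,n-1}(v)\big)
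$$
and
$$
\mathcal R_i(v)=\sqrt{\omega_i}\big(h(a_i(v))-f_{i,n_i}(v)\big).
$$
Taking $v=0$ shows that $\Gamma_n\ge0$.

### 3.3. The increments

Fix $n\ge0$. In distribution, $G_n=G_{n-1}+G'$ with an independent centered Gaussian vector $G'$. Put
$$
\phi_i(z)=\mathbf 1\{n\le n_i\}\sqrt{\omega_i}\big(\mathbb E_{G'}h_n(a_i(z+G'))-h_{n-1}(a_i(z))\big).
$$
Then $\Gamma_n$ is the supremum in Lemma 7, with $\tau^2=r^{-1}4^{(1-\gamma)(n-1)}$. By the definition of $n_i$,
$$
|\phi_i|\le2\cdot2^{pn}\sqrt{\omega_i}\,\mathbf 1\{n\le n_i\}\le2r^{-1/2}2^{(2-3\gamma)n}=:1/\lambda.
$$
If $n\ge1$ and $|a|\le2^{n-1}$, then $h_{n-1}(a)=h(a)$. So (3.2) implies
$$
|\phi_i(z)|\le C\sqrt{\omega_i}\big(1+2^{pn}\mathbf 1\{|a_i(z)|>2^{n-1}\}\big),
$$
and this is trivially true for $n=0$.

The Gaussian tail bound gives $4^{pn}\,\mathbb P_G(|a_i(G_{n-1})|>2^{n-2})\le C$. Therefore
$$
\int\phi_i^2\,d\mu_v\le C\omega_i\big(1+4^{pn}\mathbf 1\{|a_i(v)|>2^{n-2}\}\big)
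\le C\omega_i\big(1+2^{(2p-q)n}|a_i(v)|^q\big).
$$
Since $2p-q=2-4\gamma\ge0$, assumption (1.6) yields $\sum_i\mathbb E\int\phi_i^2\,d\mu_v\le C2^{(2-4\gamma)n}$ for $v\in\mathcal B$. Lemma 7 now gives
$$
\mathbb E\Gamma_n\le C\sqrt r\big(2^{(2-3\gamma)n}2^{-(2-2\gamma)n}+2^{-(2-3\gamma)n}2^{(2-4\gamma)n}\big)
\le C\sqrt r\,2^{-\gamma n}.
$$
Consequently
$$
\mathbb E\sum_{n\ge0}\Gamma_n\le C\sqrt r.\tag{3.5}
$$

### 3.4. The remainder

Apply Proposition 6 to each factor, with a value of $\delta$ chosen below. On an event of probability at least $1-p\delta$, every $v\in\mathcal B$ admits decompositions
$$
a_{ik}:=\langle Z_i^{(k)},v_k\rangle=b_{ik}+\|Z_i^{(k)}\|c_{ik}
$$
such that $b_i=\max_k|b_{ik}|$ and $c_i=\max_k|c_{ik}|$ satisfy
$$
\sum_i\omega_i(1+b_i^s)+\sum_ic_i^2\le C.\tag{3.6}
$$

Fix $v$ and $i$. Suppose first that $|a_i(v)|\le2^{n_i-1}$. By (3.2), or directly if $n_i=-1$, we have $|\mathcal R_i(v)|\le C\sqrt{\omega_i}\,2^{-p(n_i+1)}$. Since $\alpha\le p$, (3.3) gives
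$$
|\mathcal R_i(v)|\le C\sqrt r\,\omega_i.
$$

Suppose next that $|a_i(v)|>2^{n_i-1}$. Then (3.1) and (3.3) give
$$
|\mathcal R_i(v)|\le2\sqrt{\omega_i}\prod_k|a_{ik}|,\qquad1\le C\sqrt{r\omega_i}\,|a_i(v)|^\alpha.\tag{3.7}
$$
Call $k$ a *spike* if $|a_{ik}|>2|b_{ik}|$. A spike satisfies $|a_{ik}|\le2\|Z_i^{(k)}\|c_i$. There are three cases.

* **No spike.** Here $|a_i(v)|\le2b_i$. Multiplying the inequalities in (3.7) gives
$$
|\mathcal R_i(v)|\le C\sqrt r\,\omega_ib_i^{p+\alpha}=C\sqrt r\,\omega_ib_i^s.
$$
* **Exactly one spike.** Since $2p-2\le s$,
$$
|\mathcal R_i(v)|\le C\sqrt r\,c_i\sqrt{\omega_i}\,b_i^{p-1}\le C\sqrt r\big(c_i^2+\omega_i(1+b_i^s)\big).
$$
* **At least two spikes.** Using $|a_{ik}|\le\|Z_i^{(k)}\|$ for the other $p-2$ factors,
$$
|\mathcal R_i(v)|\le8\|V_i\|c_i^2\le8Mc_i^2.
$$

Summing over $i$ and using (3.6), we obtain, with probability at least $1-p\delta$,
$$
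\sup_{v\in\mathcal B}\sum_i|\mathcal R_i(v)|\le C(\sqrt r+M).\tag{3.8}
$$

### 3.5. Conclusion

We may assume that $M\in L_m$. Choose $\delta$ so that $(p+2)\delta=(8\cdot3^m)^{-1}$. By (3.4), (3.5), (3.8) and Markov's inequality,
$$
\mathbb P\Big(\Big\|\sum_i\varepsilon_iV_i\Big\|>t_0\Big)\le(8\cdot3^m)^{-1}
\qquad\text{for }t_0=C_{p,q,m}(\sqrt r+\mathbb EM).
$$
For independent symmetric summands satisfying this tail bound, the Hoffmann-Jørgensen inequality [15, Proposition 6.8] states that
$$
\mathbb E\Big\|\sum_i\varepsilon_iV_i\Big\|^m\le2\cdot3^m\,\mathbb EM^m+2(3t_0)^m.
$$
The symmetrization inequality $\mathbb E\|\sum_i(V_i-\mathbb EV_i)\|^m\le2^m\mathbb E\|\sum_i\varepsilon_iV_i\|^m$ completes the proof. $\square$

## 4. Proofs of Theorem 1 and its corollaries

**The upper bound in Theorem 1.** Rescale so that all $\sigma_k=1$. For (b), apply Theorem 5 with $\omega_i=1/N$ and $Z_i^{(k)}=X_i^{(k)}$.

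For (a), put
$$
\eta_i=\max\Big(1,\max_k\frac{\|X_i^{(k)}\|}{\sqrt r}\Big),\qquad
Z_i^{(k)}=\frac{X_i^{(k)}}{\eta_i},\qquad
\omega_i=\frac{\eta_i^{2p}}{(p+1)N}.
$$
Then $\|Z_i^{(k)}\|\le\sqrt r$, $\mathbb E\eta_i^{2p}\le p+1$, and
$$
\omega_i|\langle Z_i^{(k)},v\rangle|^{2p}=\frac{|\langle X_i^{(k)},v\rangle|^{2p}}{(p+1)N}.
$$
So (1.6) holds with $q=2p$. Since $V_i=W_i/\sqrt{(p+1)N}$, Theorem 5 gives the claim.

**Optimality in (a).** Let $q<2p$ and $n=\lceil\sqrt N\rceil$. Let $\xi=(N/n)^{1/q}$ with probability $n/N$, and $\xi=1$ otherwise. Take the scalars $X^{(k)}=\varepsilon^{(k)}\xi$, with independent signs $\varepsilon^{(k)}$. The hypotheses with exponent $q$ hold with $\sigma_k=2^{1/q}$ and $r=1$.

We have $M_N\le(N/n)^{p/q}$. Khintchine's inequality gives
$$
N\,\mathbb E\Delta_N\ge c\,\mathbb E\Big(\sum_i\xi_i^{2p}\Big)^{1/2}\ge c\sqrt n\,(N/n)^{p/q}.
$$
As $p/q>1/2$, the ratio of this quantity to $\sqrt N+\mathbb EM_N$ tends to infinity.

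**Optimality in (b).** Let $J$ be uniform on $\{1,\dots,d\}$ and let $r=d^{1/(p-1)}$. Take $X^{(k)}=\varepsilon^{(k)}\sqrt r\,e_J\in\mathbb R^d$, with independent signs. For $\|v\|\le1$,
$$
\mathbb E|\langle X^{(k)},v\rangle|^{2p-2}=\sum_j|v_j|^{2p-2}\le1.
$$
Test the tensor on $(e_j,\dots,e_j)$, $j\le d$. The central limit theorem gives
$$
\liminf_{N\to\infty}\sqrt N\,\mathbb E\Delta_N\ge\sqrt r\;\mathbb E\max_{j\le d}|g_j|\ge c\sqrt{r\log d},
$$
where the $g_j$ are independent standard Gaussians. Since $M_N=r^{p/2}$, the bound in Theorem 1 would make the left side at most $C\sqrt r$. This fails for large $d$. $\square$

**Proof of Corollary 2.** Expand $\|X^{(k)}\|^2$ in an orthonormal basis and apply Minkowski's inequality in $L_p$. By (1.3),
$$
(\mathbb E\|X^{(k)}\|^{2p})^{1/(2p)}\le\kappa\sqrt{\operatorname{tr}\Sigma_k}.
$$
Theorem 1(a), with $\sigma_k=\kappa\|\Sigma_k\|^{1/2}$ and $r=\max_kr_k$, gives (1.4).

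Sub-Gaussian and log-concave vectors satisfy (1.3). For $t=m+\log N$, Hölder's inequality gives
$$
\|M_N\|_{L_m}\le(N\,\mathbb E\|W_1\|^t)^{1/t}\le e\prod_k(\mathbb E\|X^{(k)}\|^{pt})^{1/(pt)}.
$$
For $u\ge1$ we have the known estimates
$$
(\mathbb E\|X^{(k)}\|^u)^{1/u}\lesssim\|\Sigma_k\|^{1/2}
\begin{cases}
\sqrt{r_k}+\sqrt u&\text{in the sub-Gaussian case},\\
\sqrt{r_k}+u&\text{in the log-concave case}.
\end{cases}
$$
The first follows from [12], with a constant depending on the sub-Gaussian constant. The second is Paouris' inequality in the form given in [3]. Since $r_k\ge1$, they give (1.1) and (1.5). $\square$

**Proof of Corollary 3.** Put $q_1=(2p-2)q/p$, so that $q_1\ge q$ and $q_1>2p-2$. For $\|v\|\le1$,
$$
\|\langle X^{(k)},v\rangle\|_{L_{q_1}}\le r^{(1-q/q_1)/2}=:\sigma,\qquad\sigma^{2p-2}=r^{p/2-1}.
$$
Apply Theorem 1(b) with exponent $q_1$ and with $r/\sigma^2$ in place of $r$. The first term is $\sigma^{p-1}\sqrt{r/N}=\sqrt{r^{p/2}/N}$, and $M_N\le r^{p/2}$. $\square$

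## 5. Proof of Theorem 4

The upper bound is Corollary 2. For the lower bound, symmetrization and Lévy's inequality give
$$
\big\|\max_i\|W_i-\mathbb EW_i\|\big\|_{L_m}\le CN\|\Delta_N\|_{L_m}.
$$
Hölder's inequality gives $\|\mathbb EW_1\|\le C\Pi$. Hence $\|M_N\|_{L_m}\le CN\|\Delta_N\|_{L_m}+C\Pi$. Since $r_k\ge1$ and the factors can be relabeled, it suffices to prove
$$
\mathbb E\Delta_N\ge c\,\Pi\sqrt{r_1/N}.\tag{5.1}
$$

For $k\ge2$, let $v_k$ be a top unit eigenvector of $\Sigma_k$. Put
$$
\xi_1=\frac{\|X^{(1)}\|}{\sqrt{\operatorname{tr}\Sigma_1}},\qquad
\xi_k=\frac{\langle X^{(k)},v_k\rangle}{\|\Sigma_k\|^{1/2}}\quad(k\ge2),\qquad
U=\frac{\xi_2\cdots\xi_p}{\sqrt{\operatorname{tr}\Sigma_1}}\,X^{(1)}.
$$
Then $\mathbb E\xi_k^2=1$ and $\mathbb E\xi_k^4\le C$ for all $k$, and $\|U\|=\prod_k|\xi_k|$. Let $U_i$ be the copy of $U$ formed from the $i$-th tuple. By symmetrization, the Khintchine–Kahane inequality and Cauchy–Schwarz,
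$$
\frac{N\,\mathbb E\Delta_N}{\Pi\sqrt{r_1}}\ge\mathbb E\Big\|\sum_i(U_i-\mathbb EU)\Big\|
\ge c\,\mathbb E\Big(\sum_i\|U_i-\mathbb EU\|^2\Big)^{1/2}\ge c\sqrt N\,\mathbb E\|U-\mathbb EU\|.
$$
It remains to show that $\mathbb E\|U-\mathbb EU\|\ge c$.

**Case (i).** Here $\mathbb EU=0$, and $\mathbb E\|U\|=\prod_k\mathbb E|\xi_k|\ge c$ by the moment bounds on the $\xi_k$.

**Case (ii).** A centered log-concave real variable $\xi$ of variance one satisfies
$$
ct\le\mathbb P(|\xi|\le t)\le2t\qquad(0<t\le1);
$$
see [16, Section 5]. This applies to $\xi_2,\dots,\xi_p$. The Paley–Zygmund inequality gives $\mathbb P(\xi_1\ge1/2)\ge c$. A union bound therefore yields a constant $c_1=c_1(p)>0$ with
$$
\mathbb P(\|U\|\ge c_1)\ge c_1.
$$

On the other hand, moment equivalence gives $\mathbb E|\xi_k|^{4p}\le C_p$ for all $k$. So $\mathbb P(|\xi_k|>t^{-1/(2p)})\le C_pt^2$. For small $t$, with probability at least $ct/2$ we have both $|\xi_2|\le t$ and $|\xi_k|\le t^{-1/(2p)}$ for all $k\ne2$. On this event $\|U\|\le\sqrt t$.

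Choose such a $t=t(p)$ with $\sqrt t\le c_1/2$. Then $\|U\|$ is at distance at least $c_1/4$ from any given constant, with probability bounded below. Hence
$$
\mathbb E\|U-\mathbb EU\|\ge\mathbb E\big|\|U\|-\|\mathbb EU\|\big|\ge c.
$$
This proves (5.1) in both cases.

**Jointly Gaussian factors.** By case (ii), it suffices to prove
$$
\mathbb EM_N\ge c_p\,\Pi\prod_k(r_k+\log N)^{1/2}.\tag{5.2}
$$
By projection we may assume that the dimensions are finite. Write $X^{(k)}=T_kG$ for a single standard Gaussian vector $G$.

There is a unit vector $u$ with $\|T_ku\|\ge c_p\|T_k\|$ for all $k$. Indeed, choose a top right singular vector of each $T_k$. Their span has dimension at most $p$. With positive probability, a uniform unit vector in this span has inner product at least $c_p$ in absolute value with each of them.

Put $t=\sqrt{\log N}$. Then
$$
\mathbb E\|T_k(G+tu)\|^2\ge c_p\|\Sigma_k\|(r_k+\log N).
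$$
The Carbery–Wright inequality [6] states that $\mathbb P(|Q(G)|\le\eta\,\mathbb E|Q(G)|)\le C\sqrt\eta$ for every nonzero polynomial $Q$ of degree at most two. So, for a small enough $c=c(p)>0$, the set
$$
A=\{x:\|T_kx\|^2\ge c\|\Sigma_k\|(r_k+\log N)\text{ for all }k\}
$$
satisfies $\mathbb P(G+tu\in A)\ge1/2$. By Cauchy–Schwarz,
$$
\frac12\le\mathbb E\,\mathbf 1_A(G)\,e^{t\langle u,G\rangle-t^2/2}\le\sqrt{N\,\mathbb P(G\in A)}.
$$
Thus, with probability at least $1-e^{-1/4}$, one of $N$ independent copies of $G$ lies in $A$. This proves (5.2). $\square$

## References

1. P. Abdalla, R. Vershynin, *On the dimension-free concentration of simple tensors via matrix deviation*, J. Theoret. Probab. 39 (2026); arXiv:2506.09333.
2. P. Abdalla, N. Zhivotovskiy, *Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails*, J. Eur. Math. Soc. 28 (2026), 1809–1847; arXiv:2205.08494.
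3. R. Adamczak, R. Latała, A. Litvak, K. Oleszkiewicz, A. Pajor, N. Tomczak-Jaegermann, *A short proof of Paouris' inequality*, Canad. Math. Bull. 57 (2014).
4. O. Al-Ghattas, J. Chen, D. Sanz-Alonso, *Sharp concentration of simple random tensors*, Inf. Inference 14 (2025), iaaf029.
5. J. Bourgain, *Random points in isotropic convex sets*, in Convex Geometric Analysis, MSRI Publ. 34, 1999.
6. A. Carbery, J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001).
7. O. Catoni, I. Giulini, *Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression*, arXiv:1712.02747.
8. J. Chen, D. Sanz-Alonso, *Sharp concentration of simple random tensors II: asymmetry*, Inf. Inference 15 (2026); arXiv:2505.24144.
9. J. Chen, D. Sanz-Alonso, *Concentration inequalities for sample cross-covariances*, arXiv:2605.16733.
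10. M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001).
11. O. Guédon, M. Rudelson, *$L_p$-moments of random vectors via majorizing measures*, Adv. Math. 208 (2007).
12. D. Hsu, S. Kakade, T. Zhang, *A tail inequality for quadratic forms of subgaussian random vectors*, Electron. Commun. Probab. 17 (2012).
13. M. Jirak, S. Minsker, Y. Shen, M. Wahl, *Concentration and moment inequalities for sums of independent heavy-tailed random matrices*, arXiv:2407.12948.
14. V. Koltchinskii, K. Lounici, *Concentration inequalities and moment bounds for sample covariance operators*, Bernoulli 23 (2017).
15. M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
16. L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
17. R. I. Oliveira, Z. F. Rico, P. Thompson, *Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination*, arXiv:2609.00675.
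18. K. Tikhomirov, *Sample covariance matrices of heavy-tailed distributions*, Int. Math. Res. Not. (2018); arXiv:1606.03557.
19. R. Vershynin, *Approximating the moments of marginals of high-dimensional distributions*, Ann. Probab. 39 (2011).
20. R. Vershynin, *How close is the sample covariance matrix to the actual covariance matrix?*, J. Theoret. Probab. 25 (2012).
21. N. Zhivotovskiy, *Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle*, Electron. J. Probab. 29 (2024).
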